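\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title{Existence and non-existence of immersed spheres minimizing\\
the total squared curvature in compact $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuwert, Mondino and Schygulla proved that $\int|A|^2$ has a minimizer among immersed $2$-spheres in any compact $3$-manifold with sectional curvature $K^M>0$. We show that $K^M\ge 0$ suffices, unless the curvature vanishes to infinite order along a totally geodesic torus. In particular $K^M\ge0$ suffices if the scalar curvature $R^M$ is positive, or if the metric is real analytic. The lower bound is sharp: for every $\ve>0$ we construct a metric on $\Sp^3$ with $R^M>0$ and $K^M>-\ve R^M$ for which no minimizer exists. For positive Ricci curvature we show that the only possible obstruction is a totally geodesic torus with a triple point.
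\end{abstract}

\begin{center}
{\bf AMS subject classification:} 53C21, 53C42, 53C24, 58E99
\end{center}

\section{Introduction}

Let $(M,h)$ be a smooth, compact, connected Riemannian $3$-manifold without boundary. We write $K^M$, $\Ric$ and $R^M$ for its sectional, Ricci and scalar curvature, and $[\Sp^2,M]$ for the class of smooth immersions $f:\Sp^2\to M$. On this class we consider
\begin{equation}
E(f)=\frac12\int_{\Sp^2}|A|^2\,d\mu_g ,
\end{equation}
where $g=f^*h$ and $A$ is the second fundamental form. Let $K^M_f$ be the sectional curvature of the tangent planes of $f$. The Gau{\ss} equation $K_g=K^M_f+\det A$ and the Gau{\ss}--Bonnet theorem give
\begin{equation}\label{eq:GB}
\Big|\int_{\Sp^2}K^M_f\,d\mu_g-4\pi\Big|\le E(f).
\end{equation}

Kuwert, Mondino and Schygulla \cite{KMS} proved that $E$ attains its infimum if $K^M>0$. They use this assumption twice. It gives $\inf E<4\pi$, which keeps a minimizing sequence from shrinking to a point, and by \eqref{eq:GB} it bounds the area. For the first purpose it is enough that $R^M>0$ at one point. They left open what happens if the area tends to infinity. Our first result extends their theorem to nonnegative curvature.

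\begin{thm}\label{thm:main}
Let $M$ be a compact $3$-manifold with $K^M\ge0$. Then $E$ has a minimizer in $[\Sp^2,M]$, except possibly in the following case:
\begin{itemize}
\item[{\rm (T)}] The universal cover $\tilde M$ is compact. An embedded, totally geodesic, flat torus $T$ divides it into two pieces, each of which carries a parallel unit vector field tangent to $T$.
\end{itemize}
In case {\rm (T)} the curvature tensor vanishes to infinite order along $T$. In particular, a minimizer exists if $K^M\ge0$ and $R^M>0$, and also if $K^M\ge0$ and the metric is real analytic.
\end{thm}

One might hope that the area bound is only a technical requirement, so that positive scalar curvature alone would give a minimizer. This is false, even when the negative sectional curvatures are arbitrarily small compared with the scalar curvature.

\begin{thm}\label{thm:counter}
For every $\ve>0$ there is a smooth metric on $M=\Sp^3$ with
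\[
R^M>0\quad\text{and}\quad K^M>-\ve R^M,
\]
such that $\inf_{[\Sp^2,M]}E=0$ while $E(f)>0$ for all $f\in[\Sp^2,M]$.

Moreover, every compact $3$-manifold carries a metric for which the infimum is zero and is not attained. If the manifold admits positive scalar curvature, this metric can be chosen with $R^M>0$.
\end{thm}

Together the two theorems determine the optimal pinching constant. The theorem of \cite{KMS} is the case $\lambda>0$ of the following statement.

\begin{cor}
Let $\lambda\in\R$. The conditions $R^M>0$ and $K^M\ge\lambda R^M$ guarantee a minimizer of $E$ in $[\Sp^2,M]$, for all compact $3$-manifolds $M$, if and only if $\lambda\ge0$.
\end{cor}

The closest earlier result is due to Bangert and Kuwert \cite[Corollary 1.4]{BK}. They obtain a minimizer if $\inf E<4\pi$ and every complete, connected, totally geodesic surface in $M$ is a sphere or a projective plane. The latter hypothesis holds for generic metrics \cite{LP,EW}, but it is not a condition on the curvature. Theorem \ref{thm:counter} shows that it cannot be dropped. Branched minimizers in arbitrary codimension were obtained by Mondino and Rivi\`ere \cite{MR}, noncompact $3$-manifolds were treated by Mondino and Schygulla \cite{MS}, and mass bounds for curvature varifolds were studied by Mondino \cite{Mo}.

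The paper is organized as follows. In Section 2 we associate a family of totally geodesic surfaces to any sequence of spheres with bounded energy and unbounded area. This is a version of the limit theorem of \cite{BK} that also records the mean value of the curvature. In Section 3 we prove Theorem \ref{thm:main}, by showing that a compact, simply connected $3$-manifold with $K^M\ge0$ which contains a flat totally geodesic plane is of type (T). The argument uses equidistant surfaces, as in Gromov's treatment of convex hypersurfaces \cite{Es}, and the convex sets of Cheeger and Gromoll \cite{CG2}. Section 4 contains the proof of Theorem \ref{thm:counter}. There two totally geodesic planes spiral towards a torus, and joining them far out costs arbitrarily little energy. Two auxiliary lemmas are proved in the Appendix.

In Section 5 we show that this spiralling is impossible in positive Ricci curvature, and obtain the following variant of Theorem \ref{thm:main}. By a \emph{triple point} of an immersed surface we mean a point where three sheets meet with linearly independent normals.

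\begin{thm}\label{thm:ricci}
Let $M$ be a compact $3$-manifold with $\Ric>0$. Then $E$ has a minimizer in $[\Sp^2,M]$, except possibly if $\tilde M$ contains a totally geodesic immersed torus with a triple point. In particular, a minimizer exists if $\Ric>0$ and $\tilde M$ has a nonzero Killing field.
\end{thm}

We have not been able to remove the exceptional cases. Manifolds of type (T) exist. Examples are metrics $dt^2+a(t)^2dx^2+b(t)^2dy^2$ on $\Sp^3$ with $a,b$ concave, $a$ constant for $t\ge0$ and $b$ constant for $t\le0$; compare also the gluing constructions in \cite{BS}. We do not know whether every manifold of type (T) has a minimizer. Nor do we know whether a torus as in Theorem \ref{thm:ricci} can exist.

\section{Minimizing sequences with unbounded area}

The analysis of \cite{KMS} enters only through the following criterion. See the remark after Theorem 1.1 and Lemma 2.3 in that paper; the criterion is restated in \cite[Section 1]{BK}.

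\begin{thm}[\cite{KMS}]\label{thm:KMS}
Suppose that $\inf_{[\Sp^2,M]}E<4\pi$ and that the area is bounded along some minimizing sequence. Then $E$ has a minimizer in $[\Sp^2,M]$. The first assumption holds if $R^M>0$ at some point.
\end{thm}

Spheres lift to coverings with the same energy, so the minimization problems in $M$ and $\tilde M$ are equivalent. In the rest of this section $M$ is compact and oriented.

Let $\cF$ be the bundle of positive orthonormal frames $e=(e_1,e_2,e_3)$. For $i=1,2$, let $X_i$ be the vector field on $\cF$ whose flow transports the frame parallelly along the geodesic with direction $e_i$. Let $V$ generate the rotation of $e_1,e_2$ about $e_3$. The \emph{orbit} of a frame is the set of frames reached from it by composing the flows of $X_1,X_2,V$.

A \emph{leaf} is a totally geodesic isometric immersion $F:L\to M$ of a complete, simply connected, oriented surface. A frame is \emph{adapted} to an oriented surface if $(e_1,e_2)$ is a positive basis of one of its tangent planes. A leaf is determined, up to an isometry of $L$, by one adapted frame. The next lemma is a form of Cartan's criterion for totally geodesic submanifolds.

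\begin{lem}\label{lem:cartan}
Let $\cG\subset\cF$ be the set of frames along whose whole orbit $R(e_1,e_2)e_3=0$. Then $\cG$ is compact, and its orbits are exactly the sets of frames adapted to leaves.
\end{lem}

\begin{proof}
The set $\cG$ is an intersection of closed sets. By the Codazzi equation, the frames adapted to a leaf form an orbit in $\cG$.

Conversely, let $e\in\cG$ and $P=\operatorname{span}(e_1,e_2)$. Let $D$ be the exponential image of the disc in $P$ whose radius is half the injectivity radius of $M$. Along a radial geodesic $c$ of $D$, the Jacobi operator preserves the parallel translate of $P$. Hence this translate is the tangent plane of $D$, and the unit normal $\nu$ of $D$ is parallel along $c$. For a Jacobi field $J$ tangent to $D$ with $J(0)=0$ we get
\[
\frac{D}{dt}\nabla_J\nu=R(\dot c,J)\nu=0 .
\]
So $\nabla_J\nu=0$, and $D$ is totally geodesic. Its adapted frames lie in the orbit of $e$. Two such discs with a common tangent plane agree near the point of tangency, and all have the same radius. They therefore fit together to a complete surface, whose universal cover is the required leaf.
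\end{proof}

The use of the Liouville measure in the next proof comes from \cite{BK}.

\begin{pro}\label{pro:measure}
Let $f_k\in[\Sp^2,M]$ have bounded energy and area tending to infinity. Then there is a probability measure $m$ on $\cG$, invariant under the flows of $X_1,X_2,V$, such that
\begin{equation}\label{eq:mean}
\int_{\cG}K^M(e_1\wedge e_2)\,dm=0 .
\end{equation}
\end{pro}

\begin{proof}
Let $m_k$ be the normalized Liouville measure on the circle bundle of frames adapted to $f_k$. We also regard it as a measure on $\cF$, and pass to a subsequence with $m_k\to m$ weakly. By assumption $\int|A|^2dm_k\to0$.

The horizontal fields $\hat X_1,\hat X_2$ of the Levi-Civita connection of $f_k^*h$ preserve $m_k$, and so does $V$. For $\phi\in C^1(\cF)$ we have $|\hat X_i\phi-X_i\phi|\le C|A|$. Since $\int\hat X_i\phi\,dm_k=0$, it follows that $\int X_i\phi\,dm=0$, and likewise $\int V\phi\,dm=0$. Thus $m$ is invariant, and $\spt m$ is a union of orbits.

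Put $A_{ij}=\langle A(e_i,e_j),e_3\rangle$. For $j=1,2$ the Codazzi equation reads
\[
\hat X_1A_{2j}-\hat X_2A_{1j}=\langle R(e_1,e_2)e_j,e_3\rangle .
\]
We multiply by $\phi$ and integrate by parts to get
\[
\Big|\int\phi\,\langle R(e_1,e_2)e_j,e_3\rangle\,dm_k\Big|\le C\int|A|(1+|A|)\,dm_k\to0 .
\]
Hence $R(e_1,e_2)e_3=0$ on $\spt m$, and so $\spt m\subset\cG$. Finally, \eqref{eq:mean} follows by dividing \eqref{eq:GB} by the area.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $K^M\ge0$. If $\tilde M$ is not compact, then by \cite{CG1} it is either $\R^3$ or a Riemannian product of a $2$-sphere and $\R$. In the first case round spheres are minimizers, by Willmore's inequality. In the second case there are totally geodesic spheres.

So from now on $M=\tilde M$ is compact and simply connected. Such a manifold is not flat, so $R^M>0$ somewhere. Moreover,
\begin{equation}\label{eq:noline}
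M\text{ carries no parallel line field,}
\end{equation}
because such a field would be spanned by the gradient of a function without critical points.

Suppose there is no minimizer. By Theorem \ref{thm:KMS}, the area tends to infinity along a minimizing sequence. By \eqref{eq:mean}, $K^M(e_1\wedge e_2)=0$ on $\spt m$. So $M$ contains a \emph{flat}, that is, a leaf $F:\R^2\to M$ defined on the Euclidean plane. It remains to prove the following.

\begin{pro}\label{pro:flats}
A compact, simply connected $3$-manifold with $K^M\ge0$ which contains a flat is of type {\rm (T)}. In every manifold of type {\rm (T)} the curvature vanishes to infinite order along $T$.
\end{pro}

The last sentence of Theorem \ref{thm:main} then follows. Indeed $R^M=0$ on $T$, and an analytic metric of type (T) would be flat.

\medskip
We identify a flat with its frame at the origin. The flats then form a compact subset of $\cF$, on which $\R^2$ acts by translation of the parameter. Choose a minimal nonempty compact invariant subset $\cX$. Any closed, translation invariant condition which holds for one member of $\cX$ holds for all of them.

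For a flat $F$ with unit normal $\nu$, put $\Phi_F(z,t)=\exp_{F(z)}t\nu(z)$. There is $t_0>0$, depending only on $M$, such that $\Phi_F$ is a local diffeomorphism on the \emph{slab} $\R^2\times[-t_0,t_0]$. The pulled back metric is $dt^2+g_t$, with $g_t$ uniformly equivalent to $g_0$. The shape operators $B_t=-\nabla\partial_t$ of the levels satisfy
\begin{equation}\label{eq:riccati}
B_t'=B_t^2+R(\cdot,\partial_t)\partial_t,\qquad B_0=0 .
\end{equation}
So $B_t$ is nondecreasing in a parallel frame and has the sign of $t$. In particular, $|t|$ is concave along geodesics in either half of the slab. By the Gau{\ss} equation,
\begin{equation}\label{eq:level}
K_{g_t}=K^M(\partial_t^\perp)+\det B_t\ge0 .
\end{equation}

\begin{lem}\label{lem:split}
For $F\in\cX$, each half of the slab carries a parallel unit vector field $Y^\pm$ tangent to the levels. In suitable Euclidean coordinates $(x,y)$ on $\R^2$, which depend on the half, we have $Y^\pm=\partial_y$ and the metric is $dt^2+\varphi(t,x)^2dx^2+dy^2$.
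\end{lem}

\begin{proof}
By Cohn-Vossen's inequality, $\int K_{g_t}\,d\mu_{g_t}\le2\pi$. The function $K_{g_t}$ is nonnegative and uniformly Lipschitz, so it tends to zero at infinity. Hence all levels are intrinsically flat for any limit of translates $F(\cdot+z_j)$ with $|z_j|\to\infty$. By minimality this holds for every $F\in\cX$. So both terms in \eqref{eq:level} vanish.

In dimension three, $K^M\ge0$ means that the curvature operator is positive semidefinite. A plane of zero curvature therefore lies in its kernel. It follows that $B_{t_0}$ satisfies the Euclidean Codazzi equation. So $(g_{t_0},B_{t_0})$ are the fundamental data of a complete flat surface in $\R^3$, which is a cylinder by \cite{HN}. We obtain a $g_{t_0}$-parallel unit field $Y$ with $B_{t_0}Y=0$. It is parallel along the level $t_0$ for the ambient connection as well.

Extend $Y$ to $0\le t\le t_0$ by parallel transport along the $t$-lines. From $0\le B_t\le B_{t_0}$ we get $B_tY=0$, and then \eqref{eq:riccati} gives $K^M(Y\wedge\partial_t)=0$. The level planes have zero curvature too, so $R(\cdot,\cdot)Y=0$. For a coordinate field $X$ on $\R^2$ this gives
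\[
\nabla_{\partial_t}\nabla_XY=R(\partial_t,X)Y=0 .
\]
Hence $Y$ is parallel. It commutes with $\partial_t$, and the form of the metric follows. The other half is treated in the same way.
\end{proof}

Let $\tau^+\ge0$ be the supremum of those $t$ for which $\Phi_F$ is a local isometry on the Euclidean domain $\R^2\times[0,t]$. Define $\tau^-\geq 0$ in the same way on the other side. By minimality, $\tau^\pm$ do not depend on $F\in\cX$. They are finite, because otherwise $M$ would be covered by a locally isometric image of a large Euclidean ball and would be flat. Replacing each $F\in\cX$ by the flat $\Phi_F(\cdot,\tau^+)$ gives another minimal set. So we may assume that
\begin{equation}\label{eq:tau}
\tau^+=0 .
\end{equation}

We say that two flats \emph{cross} if they pass through a common point with different tangent planes. A flat may cross itself. Crossing flats meet at a constant angle along a complete geodesic, which is a straight line in each of them.

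\begin{lem}\label{lem:cross}
Let a flat $F'$ cross $F\in\cX$ along the line $\ell$. Then $\ell$ is parallel to $Y^+$. If $\tau^-=0$, it is also parallel to $Y^-$.
\end{lem}

\begin{proof}
Suppose that $\ell$ is not parallel to $Y^+$. Then the coordinate $x$ takes all real values on $\ell$. Lift to the slab of $F$ the geodesics of $F'$ which start perpendicularly from $\ell$ into $t>0$. They all make the same angle with $F$. So there is $t_1>0$ such that they reach each level $t\le t_1$ transversally and after a bounded time. By continuity they pass over every point $(t,x)$ with $0\le t\le t_1$.

By \eqref{eq:tau}, $\varphi_{tt}\ne0$ at one of these points. There every plane of zero curvature contains $Y^+$, so $Y^+$ is tangent to $F'$. Both $Y^+$ and the normal of $F'$ are parallel along the lifted geodesic. Hence $Y^+$ is tangent to $F'$ at the foot point on $\ell$ as well. It is also tangent to $F$ there, so it is tangent to $\ell$, a contradiction. The same argument applies to $Y^-$ if $\tau^-=0$.
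\end{proof}

\begin{lem}\label{lem:near}
Let $F,F'$ be flats, and let $F'$ pass through $\Phi_F(z,s)$, where $0<|s|<t_0$. Then one of the following holds.
\begin{itemize}
\item[{\rm (i)}] Some geodesic of $F'$, lifted to the slab of $F$ with initial point $(z,s)$, stays in $\{|t|\le|s|\}$ until it meets the level $0$ transversally.
\item[{\rm (ii)}] $F'$ is the level $s$, and the slab is Euclidean between the levels $0$ and $s$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the lifted geodesics of $F'$ which start at $(z,s)$ with $\frac{d}{d\sigma}|t|\le0$, where $\sigma$ is arclength. By concavity, each of them either satisfies (i) or has constant $t$. If (i) never occurs, then $F'$ is tangent to the level and all its geodesics through $(z,s)$ stay in the level. By completeness $F'$ covers the level, so $B_s=0$. By monotonicity $B_t=0$ between $0$ and $s$.
\end{proof}

\begin{lem}\label{lem:nocross}
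No two members of $\cX$ cross, and no member crosses itself.
\end{lem}

\begin{proof}
Assume the contrary. We shall construct a parallel line field on $M$, contradicting \eqref{eq:noline}.

\emph{Step 1: a field on each slab.} The set of $F\in\cX$ which are crossed by a member of $\cX$ is nonempty, open and invariant. So it is all of $\cX$. If $\tau^-=0$, then $Y^-=\pm Y^+$ along $F$ by Lemma \ref{lem:cross}. If $\tau^->0$, then $Y^+$ extends as a constant field to the Euclidean part of the negative half. In both cases there is $\delta\in(0,t_0/2)$ such that, for every $F\in\cX$, the region $\{|t|<2\delta\}$ of the slab carries a parallel unit field $Y_F$. It is tangent to the levels and to all lines along which $F$ is crossed.

\emph{Step 2: these fields agree.} Let $F'\in\cX$ pass through $\Phi_F(z,s)$ with $|s|<2\delta$. We claim that $Y_{F'}=\pm Y_F$ there.

Suppose first that the two flats cross at this point, or that Lemma \ref{lem:near}(i) applies. Then both fields are parallel along a geodesic ending on a crossing line, and both are tangent to that line. This gives the claim.

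Otherwise $F'$ is a level of the slab of $F$. Choose $F''\in\cX$ crossing $F'$. It is transversal to this level, so the case just treated gives $Y_{F'}=\pm Y_{F''}=\pm Y_F$ at one point of the level. Parallel transport gives the claim on the whole level.

Now let $\Lambda=\bigcup_{F\in\cX}F(\R^2)$, which is compact, and put
\[
d=\dist(\cdot,\Lambda),\qquad U=\{d<\delta\}.
\]
Every $p\in U$ is of the form $\Phi_F(z,\pm d(p))$ with $F\in\cX$. If $\Phi_F(z,t)=\Phi_{F'}(z',t')$ with $|t|,|t'|<\delta$, then the normal segment from this point to $F'(z')$ lifts to the region $\{|t|<2\delta\}$ of the slab of $F$. By the claim, the fields $\pm Y_F$ therefore define a single parallel line field $Y$ on $U$.

The integral curve of $Y$ through $p=\Phi_F(z,\pm d(p))$ stays in a level of the slab, so $d\le d(p)$ along it. As this holds for each of its points, $d$ is constant along it.

\emph{Step 3: extension to $M$.} The function $d$ is concave along geodesics in $M\setminus\Lambda$. Indeed, a shortest segment to $\Lambda$ is perpendicular to a flat at its foot point. The second variation formula for a parallel normal field then gives upper barriers for $d$ with nonpositive second derivative, as in \cite[Theorem 1.10]{CG2}.

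Let $C$ be a component of $\{d\ge\delta/2\}$ which is not contained in $U$. It is compact and locally convex. Each of its points is joined by a geodesic in $C$ to a point where $d\ge\delta$. By concavity, $\partial C=C\cap\{d=\delta/2\}$. Also $\dist(\cdot,\partial C)=d-\delta/2$ on $C$.

The closed surface $\partial C$ is invariant under the flow along $Y$. On the double cover which orients $Y$, this flow has no fixed points for small positive times. So $\chi(\partial C)=0$ by the Lefschetz theorem. By Lemma \ref{lem:convex}, the interior of the universal cover $\tilde C$ carries a parallel unit field $Z$ whose flow preserves $d$.

We claim that $Z$ spans $Y$ wherever $\delta/2<d<\delta$. If this fails at a point, then $Y$ and $Z$ span a parallel plane field on the corresponding component of this region. Its integral surface through the point projects to a flat $F^*$ on which $d$ is a constant $s\in(\delta/2,\delta)$. Write one point of $F^*$ as $\Phi_F(z,\pm s)$ with $F\in\cX$. Since $F^*$ does not meet $\Lambda$, Lemma \ref{lem:near}(ii) holds. But then a member of $\cX$ crossing $F$ traverses the Euclidean slab between $F$ and $F^*$, and so meets $F^*$. This contradiction proves the claim.

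Deck transformations preserve $Y$, so they preserve $Z$ up to sign. Hence $Y$ extends as a parallel line field over the interior of $C$. These interiors together with $U$ cover $M$, and we have contradicted \eqref{eq:noline}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:flats}]
Let $F,F'\in\cX$ have nearby points and nearby unit normals at the origin, and write $F'(0)=\Phi_F(z,s)$ with $z,s$ small. Suppose $s\ne0$. By Lemmas \ref{lem:near} and \ref{lem:nocross}, the two flats bound a Euclidean slab. Since their normals are close, this slab lies on the positive side of one of them, contradicting \eqref{eq:tau}. So $s=0$, and as there is no crossing the two sheets coincide.

The unit normals of the members of $\cX$ therefore form a closed surface in the unit tangent bundle. By Lemma \ref{lem:nocross}, its projection $T$ to $M$ is an embedded surface. It is connected by minimality, and it is totally geodesic and flat. Since $M$ is simply connected, $T$ is a torus and divides $M$ into two pieces $M_1,M_2$.

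We have $\chi(M_i)=\frac12\chi(T)=0$, so $b_1(M_i)\ge1$. By Hodge theory there is a nonzero closed and coclosed $1$-form on $M_i$ whose normal component vanishes on $T$. As $T$ is totally geodesic, Bochner's formula has no boundary term and shows that this form is parallel. So $M$ is of type (T).

Finally, consider any manifold of type (T), with parallel unit fields $Z_1,Z_2$ on the two pieces of $\tilde M$. They are linearly independent along $T$, since otherwise they would combine to a parallel line field. On the $i$-th piece, the curvature operator and all its covariant derivatives annihilate $Z_i\wedge T\tilde M$. By continuity they annihilate both subspaces along $T$. These two subspaces span $\Lambda^2T\tilde M$, so all the derivatives vanish on $T$.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}

We first construct a metric with a circle action which contains two totally geodesic planes asymptotic to a torus. Then we perturb it away from these surfaces.

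\medskip
Let $N$ be a $2$-sphere of positive curvature with a hyperbolic simple closed geodesic $\gamma$. For example, one can take the middle principal ellipse of a triaxial ellipsoid \cite[Section 3.5]{Kl}. Let $l$ be the length of $\gamma$.

\begin{lem}\label{lem:rays}
There are a point $p\in N$, a small radius $r>0$ and unit speed geodesic rays $c_\pm:[0,\infty)\to N$ starting at $p$ with the following properties.
\begin{itemize}
\item[{\rm (i)}] The ball $\overline{B_r(p)}$ is disjoint from $\gamma$ and from $c_\pm((r,\infty))$.
\item[{\rm (ii)}] There are $s_\pm\in\R$ such that $c_\pm(\pm s+s_\pm+kl)\to\gamma(s)$ as $k\to\infty$, smoothly for $s\in[0,1]$.
\end{itemize}
\end{lem}

\begin{proof}
The stable manifold of the periodic orbit $\dot\gamma$ is a surface in the unit tangent bundle. Its projection to $N$ is a local diffeomorphism at $\dot\gamma(s)$ whenever the stable normal Jacobi field does not vanish at $s$. The same holds for the reversed orbit. Zeros of these Jacobi fields are isolated, so both projections cover a neighbourhood of some point of $\gamma$.

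Choose $p\notin\gamma$ in this neighbourhood. We obtain two rays from $p$, and (ii) is their convergence with asymptotic phase. Since they approach $\gamma$, they visit $p$ only finitely often. Restart each of them at its last visit. Then (i) holds for small $r$.
\end{proof}

Let $D=N\setminus B_{r/2}(p)$, a closed disc, and put $t=\dist(\cdot,p)-r/2$. For $0\le t\le r/2$ the metric of $N$ is $dt^2+\rho(t,x)^2dx^2$ in polar coordinates.

Fix a smooth function $\zeta$ with $\zeta=0$ near $0$ and $\zeta=1$ on $[\frac12,\infty)$. Fix also a smooth function $\psi$ on $[0,\infty)$ such that
\begin{itemize}
\item $\psi(\sigma)=\sin\sigma$ near $0$, and $\psi''<0$ on $(0,1)$;
\item $\psi'(\sigma)=e^{-1/(1-\sigma)}$ just to the left of $1$, and $\psi'=0$ on $[1,\infty)$.
\end{itemize}
Then
\begin{equation}\label{eq:psi}
-\psi''/\psi\ge c>0\ \text{ on }(0,\tfrac12],\qquad 0\le\psi'\le C|\psi''|\ \text{ on }[\tfrac12,1].
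\end{equation}
For small $\eta>0$ define
\[
\rho_\eta(t,x)=\rho(0,x)+\zeta(t/\eta)\big(\rho(t,x)-\rho(0,x)\big),\qquad a=\eta\,\psi(t/\eta).
\]
Let $g_\eta$ be the metric on $D$ obtained by replacing $\rho$ with $\rho_\eta$. It agrees with the original metric for $t\ge\eta/2$, and $a$ is constant for $t\ge\eta$.

Collapsing the circles over $\partial D$ in $D\times\Sp^1$ gives $M=\Sp^3$. On it we consider
\[
h_0=g_\eta+a^2d\theta^2 .
\]
Near the collapsed set, $h_0=\rho(0,x)^2dx^2+dt^2+\eta^2\sin^2(t/\eta)\,d\theta^2$. So $h_0$ is smooth.

\begin{lem}\label{lem:pinch}
Given $\ve>0$, the metric $h_0$ satisfies $R^M>0$ and $K^M>-\ve R^M$ if $\eta$ is small enough.
\end{lem}

\begin{proof}
For $t\ge\eta$, $h_0$ is the product of a positively curved surface and a circle. For $t<\eta$, the curvature operator is diagonal in the coordinate planes, with eigenvalues
\[
K_1=-\frac{a''}{a},\qquad K_2=-\frac{\partial_t^2\rho_\eta}{\rho_\eta},\qquad K_3=-\frac{a'\,\partial_t\rho_\eta}{a\,\rho_\eta}.
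\]
We have $|\partial_t\rho_\eta|\le C$ and $|\partial_t^2\rho_\eta|\le C/\eta$. Also $\partial_t\rho_\eta=0$ where $t/\eta$ is near $0$. So \eqref{eq:psi} gives
\begin{align*}
K_1\ge c\eta^{-2},\quad |K_2|+|K_3|\le C\eta^{-1}&\qquad\text{for }t\le\eta/2,\\
K_1>0,\quad K_2>0,\quad |K_3|\le C\eta K_1&\qquad\text{for }\eta/2\le t<\eta .
\end{align*}
Thus at every point the largest eigenvalue is positive, and the other two are at least $-C\eta$ times the largest. The claim follows.
\end{proof}

For a regular curve $c$ in $D$ with unit normal $n$, the principal curvatures of $c\times\Sp^1$ are, up to sign, the geodesic curvature of $c$ and $\partial_na/a$. The rays $c_\pm|_{[r/2,\infty)}$ begin as $t$-lines, which are geodesics of $g_\eta$ tangent to $\nabla a$. After that they stay in the region where $g_\eta$ is the original metric and $a$ is constant. So they generate two complete, totally geodesic, immersed planes $\Pi_\pm$, which are smooth at the collapsed circles. The torus $T=\gamma\times\Sp^1$ is totally geodesic as well. The union $Z$ of the images of $\Pi_+$, $\Pi_-$ and $T$ is a closed set of measure zero.

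By Lemma \ref{lem:generic} there is a smooth function $w$, arbitrarily small in $C^2$ and vanishing to infinite order on $Z$, such that
\[
h=e^{2w}h_0
\]
has no totally geodesic surface in $M\setminus Z$. For small $w$ the strict inequalities of Lemma \ref{lem:pinch} persist. Since $dw=0$ on $Z$, the surfaces $\Pi_\pm$ and $T$ remain totally geodesic.

\begin{lem}
For the metric $h$ we have $\inf_{[\Sp^2,M]}E=0$, and $E(f)>0$ for all $f\in[\Sp^2,M]$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:rays}(ii), the arcs $c_+(s+s_++kl)$ and $c_-(-s+s_-+kl)$, $s\in[0,1]$, both converge smoothly to $\gamma|_{[0,1]}$. Interpolate from the first to the second with a fixed cutoff function in Fermi coordinates. For large $k$ we obtain a smooth regular curve which starts on $\partial D$, follows $c_+$, runs through the transition arc, and returns to $\partial D$ along $c_-$.

This curve generates an immersed sphere $f_k$. Outside one annulus, $f_k$ consists of pieces of $\Pi_\pm$ and is totally geodesic. That annulus converges smoothly to the piece $\gamma|_{[0,1]}\times\Sp^1$ of $T$. Hence $E(f_k)\to0$.

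Now suppose that $E(f)=0$. Then $f$ is totally geodesic, so its image lies in $Z$. The set $Z$ is a countable union of compact embedded discs in $\Pi_\pm$ and $T$. By Baire's theorem, $f$ maps an open set into one of these discs. So $f$ shares a tangent plane with $\Pi_+$, $\Pi_-$ or $T$. Two leaves with a common tangent plane have isometric domains. This is impossible, because $\Pi_\pm$ and the universal cover of $T$ are not compact.
\end{proof}

This proves the first part of Theorem \ref{thm:counter}. For the second part, form the connected sum of $(\Sp^3,h_0)$ with the given manifold, changing $h_0$ only in a small ball disjoint from $Z$. If the given manifold has positive scalar curvature, this can be done with $R^M>0$ by \cite{GL}. Then choose $w$ as above; the last lemma and its proof are unchanged.

\section{Proof of Theorem \ref{thm:ricci}}

By Myers' theorem we may assume that $M=\tilde M$ is compact and simply connected, with $\Ric\ge\kappa h$ for some $\kappa>0$. A totally geodesic sphere is a minimizer, so we also assume that there is none. Then every leaf is diffeomorphic to $\R^2$.

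Let $F:L\to M$ be a leaf with normal $\nu$, and put $Q(v,v')=\langle R(v,\nu)\nu,v'\rangle$. In Fermi coordinates, the normal graph of a small function $u$ over a part of $L$ is totally geodesic if and only if $u$ solves an equation of the form
\begin{equation}\label{eq:graph}
\nabla^2u+uQ=O\big(|u|^2+|du|^2\big).
\end{equation}
Its linearization is
\begin{equation}\label{eq:jacobi}
\nabla^2u+uQ=0 .
\end{equation}
The estimate in the next proof is the weighted version of Myers' theorem; compare \cite{Qi}.

\begin{lem}\label{lem:rigid}
Every solution of \eqref{eq:jacobi} on $L$ vanishes identically.
\end{lem}

\begin{proof}
Let $u\not\equiv0$. Along geodesics, \eqref{eq:jacobi} is a linear second order ODE. So $u$ and $du$ have no common zero. On the zero set we have $\nabla^2u=0$, so this set is a locally finite union of disjoint complete geodesics.

Let $D$ be the closure of a component of $\{u\ne0\}$. Its universal cover $\tilde D$ is complete, with geodesic or empty boundary. A shortest curve $c:[0,l]\to\tilde D$ between interior points is therefore a geodesic in the interior. Put $v=\log|u\circ c|$. Then
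\[
K_L=\Ric(\dot c,\dot c)-Q(\dot c,\dot c)\ge\kappa+v''+(v')^2 .
\]
For $\phi(s)=\sin(\pi s/l)$, the second variation formula gives
\begin{align*}
0\le\int_0^l(\phi')^2-K_L\phi^2
&\le\int_0^l(\phi')^2-\kappa\phi^2+2v'\phi\phi'-(v')^2\phi^2\\
&\le\int_0^l2(\phi')^2-\kappa\phi^2 .
\end{align*}
Hence $l\le\pi\sqrt{2/\kappa}$, and $\tilde D$ is compact. Since $D\subset L\cong\R^2$, it follows that $D$ is a closed disc. The same holds for the component on the other side of $\partial D$. The two discs form a sphere contained in $L$, which is impossible.
\end{proof}

\begin{pro}\label{pro:finite}
The set $\cG$ consists of the adapted frames of finitely many closed, oriented, totally geodesic immersed surfaces $\Sigma_i$, with $\chi(\Sigma_i)\le0$.
\end{pro}

\begin{proof}
Let $e\in\cG$ be adapted to the leaf $F$ at $z_0\in L$. We claim that all frames in $\cG$ close to $e$ are adapted to $F$ near $z_0$.

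If not, there are leaves which near $F(z_0)$ are graphs of functions $u_k$ with
\[
0\ne\ve_k:=|u_k(z_0)|+|du_k(z_0)|\to0 .
\]
Fix a compact disc in $L$ containing $z_0$. For large $k$, Gronwall's inequality applied to \eqref{eq:graph} keeps the continuation of $u_k$ of size $O(\ve_k)$ along paths of bounded length. These leaves are complete and the disc is simply connected, so $u_k$ extends to the whole disc, with $\|u_k\|_{C^2}\le C\ve_k$. We now exhaust $L$ by such discs. A subsequence of $u_k/\ve_k$ converges locally in $C^1$, and by \eqref{eq:graph} in $C^2$, to a nonzero solution of \eqref{eq:jacobi}. This contradicts Lemma \ref{lem:rigid}.

So $\cG$ is a compact $3$-manifold, and its quotient by the rotations $V$ is a closed oriented surface, immersed totally geodesically. None of its components is a sphere.
\end{proof}

Suppose now that there is no minimizer. Theorem \ref{thm:KMS} and Proposition \ref{pro:measure} give an invariant measure $m$ on $\cG$. On the frame bundle of $\Sigma_i$, the fields $X_1,X_2,V$ span the tangent space and preserve the Liouville measure. So there $m$ is a multiple $a_i\ge0$ of that measure. By the Gau{\ss}--Bonnet theorem, \eqref{eq:mean} becomes
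\[
\sum_i a_i\,\chi(\Sigma_i)=0 .
\]
Hence one of the $\Sigma_i$ is a torus.

\begin{lem}\label{lem:triple}
This torus has a triple point.
\end{lem}

\begin{proof}
Let $\Sigma$ be its image in the bundle of unoriented tangent planes. This is a closed surface with $\chi(\Sigma)=0$, immersed in $M$ so that different sheets through a point have different tangent planes.

Suppose there is no triple point. Then all sheets through a multiple point contain a common geodesic arc, and nearby they meet only along this arc. So the multiple points form finitely many disjoint circles.

Cut $M$ along the surface. We obtain compact manifolds $P_j$, whose boundaries consist of totally geodesic faces meeting along circles at angles less than $\pi$. Shortest curves between interior points of the universal cover of $P_j$ stay in the interior. So Myers' theorem applies, and $\pi_1(P_j)$ is finite. It follows that
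\[
\chi(\partial P_j)=2\chi(P_j)=2\big(1+b_2(P_j)\big)>0 .
\]
On the other hand, each face occurs twice and circles have Euler characteristic zero. Hence $\sum_j\chi(\partial P_j)=2\chi(\Sigma)=0$, a contradiction.
\end{proof}

Finally, let $W$ be a Killing field on $M$. The function $\langle W,\nu\rangle$ solves \eqref{eq:jacobi}, so by Lemma \ref{lem:rigid} the field $W$ is tangent to every sheet of the torus. In particular it vanishes at the triple point. A nonzero Killing field on a torus has no zeros, since these would be isolated and of index one. So $W$ vanishes on the whole torus. A Killing field which vanishes on a hypersurface is zero. Thus the exceptional case cannot occur if $M$ has a nonzero Killing field, and Theorem \ref{thm:ricci} is proved.

\section{Appendix}

\subsection{Convex sets}

\begin{lem}\label{lem:convex}
Let $K^M\ge0$, and let $C\subset M$ be compact, connected and locally convex, with nonempty interior and nonempty boundary. Then $C$ is a topological manifold with boundary. If $\chi(\partial C)=0$, then the interior of the universal cover $\tilde C$ carries a complete parallel unit vector field whose flow preserves the distance to the boundary.
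\end{lem}

\begin{proof}
The first statement is \cite[Theorem 1.6]{CG2}. From $\chi(C)=\frac12\chi(\partial C)=0$ we get $b_1(C)\ge1$. So $\tilde C$ is noncompact with a cocompact group of isometries, and therefore contains a line.

With its length metric, $\tilde C$ is a complete Alexandrov space of nonnegative curvature. By the splitting theorem \cite[Theorem 10.5.1]{BBI} it is isometric to a product $C'\times\R$. The projection to $\R$ is affine along geodesics, so in the interior it is smooth with parallel unit gradient. The flow of this gradient consists of the translations. These are isometries of $\tilde C$ and preserve its boundary.
\end{proof}

\subsection{Removing totally geodesic surfaces}

Generic metrics have no totally geodesic surfaces. This was proved by Murphy and Wilhelm \cite{MW} in dimension at least four. In dimension three it was sketched by Bryant (see \cite[Section 1]{BK}) and proved in \cite{LP,EW}. We need a version which leaves a given closed set untouched.

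\begin{lem}\label{lem:generic}
Let $(M,h_0)$ be a compact $3$-manifold and $Z\subset M$ a closed set. Let $\mathcal B$ be the Fr\'echet space of smooth functions vanishing to infinite order on $Z$. For a dense set of $w\in\mathcal B$, the metric $e^{2w}h_0$ has no totally geodesic surface in $M\setminus Z$, not even a local one.
\end{lem}

\begin{proof}
The $h_0$-orthonormal pairs $(v,n)$ of tangent vectors form a $6$-dimensional manifold. Using the connection and the Ricci tensor of $e^{2w}h_0$, define $G(w;v,n)\in\R^7$ by
\[
G_j(w;v,n)=\big(\nabla^j_{v,\dots,v}\Ric\big)(v,n),\qquad j=0,\dots,6 .
\]
Suppose $v$ is tangent and $n$ is normal to a totally geodesic surface. Along the geodesic $c$ with direction $v$, the normal $\nu$ is parallel, and $\Ric(\dot c,\nu)=0$ by the Codazzi equation. Hence $G(w;v,n)=0$.

Let $(v,n)$ be based at $q\notin Z$. Choose coordinates centred at $q$ with $\partial_1=v$ and $\partial_3=n$ at $q$. Let $\xi_i\in C_c^\infty(M\setminus Z)$ equal $x_3x_1^{i+1}$ near $q$. Under a conformal variation $\xi$, the Ricci tensor of a metric $h$ varies by $-\nabla^2\xi-(\Delta\xi)h$. So the derivative of $G_j(\cdot\,;v,n)$ in the direction $\xi_i$ is zero for $j<i$, and equals $-(i+1)!$ for $j=i$. Thus $G$ is a submersion with respect to $w$.

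Fix a compact set $K\subset M\setminus Z$ and $w_0\in\mathcal B$. By compactness there is a finite dimensional space $H\subset C_c^\infty(M\setminus Z)$ such that
\[
(\xi,v,n)\mapsto G(w_0+\xi;v,n)
\]
is a submersion for small $\xi\in H$ and base points near $K$. Its zero set has dimension $\dim H+6-7$, so it projects to a null set in $H$. The set of $w\in\mathcal B$ for which $G(w;\cdot)$ has no zero over $K$ is therefore dense, and it is clearly open. The lemma follows by exhausting $M\setminus Z$ and applying Baire's theorem.
\end{proof}

\end{document}
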